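\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{nicefrac}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\half}{\nicefrac{1}{2}}
\newcommand{\Lc}{\mathcal{L}_{\to}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\mtt}{\models_{f/\mathsf{TT}}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\Hf}{\mathsf{H}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{The Validity Trilemma for All Trivalent Conditionals\\ and All Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \'Egr\'e, Rossi and Sprenger showed that, under each of five trivalent schemes for validity, de Finetti's conditional fails Modus Ponens, fails Identity, or entails its converse. We lift the restriction to five schemes and the restriction to de Finetti's table. For each of the 243 trivalent completions of the ``defective'' table, and any stock of further truth-functional connectives, we determine whether some logic respecting the truth tables escapes this trilemma. When Strong Kleene negation is present we also count the logics that do: there are \emph{none}, \emph{exactly one}, or \emph{continuum many}. With Strong Kleene conjunction, these cases comprise 189, 29 and 25 tables. It follows that the Deduction Theorem forces both a Jeffrey table and tolerant validity, and that Modus Ponens, Identity and commutation with negation single out {\sf CC/TT} among all tables and all logics. We also answer the question whether a nonmonotonic scheme can rescue de Finetti's table.
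\end{abstract}

\section{Introduction}

On the view of \citet{definetti} and \citet{reichenbach}, ``if $A$ then $B$'' is true when $A$ and $B$ are true, false when $A$ is true and $B$ false, and void when $A$ is false. Once voidness is treated as a third value $\half$, this ``defective'' table fixes four of nine entries. A theory of conditionals must then make two choices. It must fill in the other five entries (Figure~\ref{fig:tables}), and it must say what makes an argument valid.

\begin{figure}[h]
\[
\begin{array}{c|ccc}
f & 1 & \half & 0\\ \hline
1 & 1 & a & 0\\
\half & b & c & d\\
0 & \half & e & \half
\end{array}
\qquad\qquad
\begin{array}{l|ccccc}
 & a & b & c & d & e\\ \hline
\mathsf{DF}\ \text{(de Finetti)} & \half&\half&\half&\half&\half\\
\mathsf{CC}\ \text{(Cooper--Cantwell)} & \half&1&\half&0&\half\\
\mathsf{F}\ \text{(Farrell)} & \half&\half&\half&0&\half\\
\mathsf{E} & \half&\half&\half&0&0
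\end{array}
\]
\caption{Completions of the defective table, with antecedents in rows. {\sf CC} is due to \citet{cooper} and \citet{cantwell}, and {\sf F} to \citet{farrell}. The table {\sf E} is an exceptional case in our classification.}\label{fig:tables}
\end{figure}

\citet[Part I]{ers} showed that the two choices constrain each other. They consider five schemes for validity: {\sf SS}, which preserves the value $1$; {\sf TT}, which preserves the values $1$ and $\half$; their intersection; and the mixed schemes {\sf ST} and {\sf TS}. Their \emph{validity trilemma} (Fact~3.4) says that under each of these, the {\sf DF} conditional fails Modus Ponens, fails the Identity Law, or entails its converse. They go on to show that the sixteen tables of \citet{jeffrey} escape the trilemma under {\sf TT} (Proposition~5.4). These tables satisfy the Deduction Theorem under {\sf TT} and under none of the other four schemes (Proposition~5.5), and among them only {\sf CC} commutes with negation (Proposition~5.7).

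Each of these results is relative to a short list of schemes. The same holds of later work, as far as we know. \citet{chemla} survey the connectives that fit intersections of mixed consequence relations. \citet{greati} and \citet{rivieccio} study the axiomatization and algebraizability of particular systems, and \citet{ers-certain} add a logic of uncertain inference for the {\sf CC} table. But validity need not be defined by designating some of three values. It may be defined by probabilities, by larger algebras, or by a calculus. Could a notion of that kind rescue de Finetti's table? Are Jeffrey's tables the only way out? And does anything force us to pair them with {\sf TT}?

This paper answers these questions for all 243 completions. Our only link between truth and validity is that sentences with the same truth table are interchangeable in arguments. Section~\ref{S:2} states the two classification theorems. Section~\ref{S:3} determines which tables can escape the trilemma, and treats nonmonotonic validity, which \citet[Part I, \S3.1]{ers} leave open. Section~\ref{S:4} identifies the tables that force {\sf TT} and characterizes {\sf CC/TT}. Section~\ref{S:5} shows that, given negation, each remaining table that escapes does so in continuum many ways. Section~\ref{S:6} discusses related work and the role of the hypotheses.

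\section{Tables and Logics}\label{S:2}

\subsection{Completions and languages}

A \emph{completion} is a table $f$ as on the left of Figure~\ref{fig:tables}. The letters $a,b,c,d,e$ always denote its five free entries.

\begin{defn}
A completion is \emph{de Finettian} if $a=e=\half$. It is \emph{Jeffrey} if $d=0$ and $a,b,c,e\neq0$. It is \emph{viable} if $d=0$ and $c\neq 0$.
\end{defn}

A \emph{language} has denumerably many atoms, a conditional $\to$ interpreted by $f$, and any countable set of further connectives, each interpreted by a fixed trivalent truth function. It \emph{has negation} if it contains the Strong Kleene negation $\neg x=1-x$. The language $\Lc$ of \citet{ers} contains $\to$, $\neg$ and the Strong Kleene conjunction $\min$. Cooper's language has \emph{quasi-conjunction} instead, which differs from $\min$ in sending $(1,\half)$ and $(\half,1)$ to $1$.

We write $A\equiv B$ when $A$ and $B$ have the same value under every evaluation. A \emph{tautology} is a formula that never takes the value $0$. We write $\Gamma\mtt B$ when no evaluation gives $B$ the value $0$ while giving nonzero values to all of $\Gamma$.

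Two values are \emph{compatible} unless one is $1$ and the other is $0$. A connective \emph{preserves compatibility} if coordinatewise compatible inputs yield compatible outputs. The Strong Kleene connectives do so. So does {\sf E}, since it yields $1$ only at $(1,1)$, and $0$ only when some argument is $0$. Quasi-conjunction does not, as the inputs $(1,\half)$ and $(\half,0)$ show.

\subsection{Validity}

Let $\vdash$ be a relation between sets of formulae and formulae. Its \emph{theorems} are the $A$ with $\varnothing\vdash A$. It \emph{respects the tables} if replacing a premise or the conclusion by a $\equiv$-equivalent formula never affects validity. It is a \emph{logic} if it is reflexive, monotonic and closed under uniform substitution, and if $\Gamma\vdash B$ implies $\Delta\vdash B$ whenever $\Delta\vdash A$ for all $A\in\Gamma$. A logic is \emph{finitary} if every valid inference has a valid finite subinference. The trilemma concerns three schemata:
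\begin{description}
\item[Modus Ponens] $A,\ A\to B\vdash B$.
\item[Identity] $\vdash A\to A$.
\item[Converse] $A\to B\vdash B\to A$.
\end{description}

\begin{defn}
A logic is \emph{admissible} if it respects the tables, satisfies Modus Ponens and Identity, and is nontrivial, that is, some formula is not a theorem. It \emph{escapes the trilemma} if it is admissible and does not satisfy Converse.
\end{defn}

\begin{thm}[General Trilemma]\label{T:trilemma}
For any completion $f$ and any language, some logic escapes the trilemma if and only if
\begin{itemize}
\item[(i)] $f$ is viable; or
\item[(ii)] $a=\half$, $b=c=1$, and $\{1,\half\}$ is closed under all the connectives.
\end{itemize}
\end{thm}

Thus 60 tables can escape when $\to$ is the only connective. When there is negation, (ii) is impossible and 54 can escape. De Finetti's table never can. With negation we can say much more.

\begin{thm}[Trichotomy]\label{T:count}
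Suppose that the language has negation. Then every admissible logic escapes the trilemma, and:
\begin{enumerate}
\item If $f$ is not viable, there is no admissible logic.
\item If $f$ is viable, there are continuum many finitary admissible logics in each of the following cases:
\begin{itemize}
\item[(W1)] $b=0$;
\item[(W2)] $a=0$ and $c=\half$;
\item[(W3)] $f=\mathsf{E}$ and every connective preserves compatibility.
\end{itemize}
\item In every other case, $\mtt$ is the only admissible logic, finitary or not.
\end{enumerate}
\end{thm}

Of the 54 viable tables, 18 satisfy (W1) and six more satisfy (W2). The tables are therefore distributed as follows.
\[
\begin{tabular}{l|ccc}
Admissible logics: & none & one & continuum\\ \hline
all completions, in $\Lc$ & 189 & 29 & 25\\
all completions, in Cooper's language & 189 & 30 & 24\\
de Finettian completions, in any language with negation & 21 & 4 & 2
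\end{tabular}
\]
The four tables in the last row are exactly the de Finettian Jeffrey conditionals.

\section{The Trilemma Beyond Five Schemes}\label{S:3}

Write $\Id A$ for $A\to A$. For a formula whose value depends only on that of $A$, the triple $(x,y,z)$ lists its values when $A$ has the value $1$, $\half$ and $0$. For instance, $\Id A$ has values $(1,c,\half)$.

\subsection{Collapse}\label{S:3.1}

In this subsection $\vdash$ need not be a logic. We assume only that it respects the tables and satisfies Modus Ponens, Identity and the following rule:
\begin{description}
\item[Cut for Theorems] If $A_1,\dots,A_n\vdash B$ and every $A_i$ is a theorem, then $B$ is a theorem.
\end{description}
The theorems are then closed under $\equiv$ and under detachment.

\begin{lem}\label{L:plus}
If $c=\half$, let $A^+$ be $\Id A$. If $c=1$ and the language has negation, let $A^+$ be $\Id\neg\Id\neg A$. In either case $A^+$ has values $(1,\half,\half)$, and every tautology is a theorem.
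\end{lem}

\begin{proof}
For $c=\half$ the values are immediate. For $c=1$, the formula $\Id\neg A$ has values $(\half,1,1)$ and its negation has values $(\half,0,0)$. Applying $\Id$ gives $(1,\half,\half)$. If $A$ is a tautology then $A\equiv A^+$, and $A^+$ is an instance of Identity.
\end{proof}

\begin{prop}[Collapse]\label{P:collapse}
Suppose that $f$ is not viable, and that either $c\neq1$ or the language has negation. Then every formula is a theorem.
\end{prop}

\begin{proof}
If $c=0$, then $A\equiv\Id\Id A$, which is an instance of Identity. If $c\neq0$, then $d\neq0$. So $A^+\to A$, which has values $(1,c,d)$, is a tautology. So is $A^+$. By Lemma~\ref{L:plus} and detachment, $A$ is a theorem.
\end{proof}

This proves part 1 of Theorem~\ref{T:count}. For {\sf DF}, the argument rests on the single equivalence $(A\to A)\to A\equiv A\to A$. It sharpens the observation that $(A\to B)\to A$ is a {\sf DF}-tautology \citep[Part I, Fact~4.2]{ers}.

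\subsection{Languages without negation}

Without negation, the tables with $c=1$ and $d\neq0$ remain to be examined. When $c=1$, the formula $\Id A$ has values $(1,1,\half)$, and the theorem $\top:=\Id\Id p$ has constant value $1$. For six of these tables it is the third horn of the trilemma that applies.

\begin{lem}\label{L:converse}
If $a=b=\half$, $c=1$ and $d\neq0$, then every admissible logic satisfies Converse.
\end{lem}

\begin{proof}
Let $\mathsf{N}A:=A\to\top$ and $\mathsf{M}A:=\Id A\to\mathsf{N}A$. These have values $(1,\half,\half)$ and $(1,\half,1)$. Each of
\[
A\to\mathsf{M}A,\qquad \mathsf{M}A\to\mathsf{N}A,\qquad \mathsf{N}A\to\mathsf{M}A
\]
has values $(1,1,\half)$, and so is a theorem. Hence $A\vdash\mathsf{N}A$ and $\mathsf{N}A\vdash\mathsf{M}A$. The formula $\Id A\to A$ has values $(1,\half,d)$, so it is equivalent to $\mathsf{N}A$ or to $\mathsf{M}A$. Hence $\mathsf{N}A\vdash A$ as well. It therefore suffices to show that
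\[
C:=\mathsf{N}(p\to q)\to\mathsf{N}(q\to p)
\]
is a theorem.

For a set $X$ of pairs of values of $(p,q)$, let $\langle X\rangle$ stand for any formula with value $\half$ on $X$ and $1$ elsewhere. Then $\langle X\rangle\to\langle Y\rangle\equiv\langle X\triangle Y\rangle$, where $\triangle$ is symmetric difference. If $\langle X\rangle$ and $\langle Y\rangle$ are theorems, so is $\langle X\triangle Y\rangle$, because $\langle X\rangle\to\langle X\triangle Y\rangle\equiv\langle Y\rangle$.

Now $\Id q$ is $\langle\{q=0\}\rangle$, and $\Id(\mathsf{M}p\to q)$ is $\langle\{q=0,\ p\neq\half\}\rangle$. So $\langle\{(\half,0)\}\rangle$ is a theorem, and by symmetry so is $\langle\{(0,\half)\}\rangle$. Finally, $C$ is $\langle X\rangle$, where $X$ is the set of pairs at which exactly one of $p\to q$ and $q\to p$ has value $1$. By inspection, $X$ is $\varnothing$ or $\{(\half,0),(0,\half)\}$. In both cases $C$ is a theorem.
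\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trilemma}]
($\Leftarrow$) Under (i), $\mtt$ satisfies Modus Ponens because $d=0$, and Identity because $c\neq0$. The values $p=0$, $q=1$ refute Converse. Under (ii), take the evaluations into $\{1,\half\}$ and designate $1$ alone. This logic respects the tables, and its conditional is the material one, with $\half$ playing the role of falsity.

($\Rightarrow$) Suppose that $\vdash$ escapes the trilemma and that $f$ is not viable. By Proposition~\ref{P:collapse} we have $c=1$, and so $d\neq 0$. Every formula in $p$ with values $(1,1,z)$, where $z\neq0$, is equivalent to $\Id p$ or to $\top$, and so is a theorem. The atom $p$ is not a theorem. Hence neither is $U:=\Id p\to p$, which has values $(1,a,d)$. This excludes $a=1$.

If $a=0$, the theorem $K:=\Id(\top\to p)$ has values $(1,\half,\half)$. Then $K\to p$ has values $(1,1,d)$, and $p$ is a theorem. So $a=\half$.

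If $b=0$, the theorem $K:=\Id(p\to\top)$ has values $(1,\half,1)$. Then $K\to U$ has values $(1,1,d)$, and $U$ is a theorem. Lemma~\ref{L:converse} excludes $b=\half$. So $b=1$.

Suppose finally that some connective returns $0$ on arguments from $\{1,\half\}$. Fill its places with $\top$ and $p$ accordingly, to get a formula $B$ that has value $0$ when $p$ has value $\half$. The theorem $K:=\Id B$ has values $(x,\half,y)$ with $x,y\neq0$. Then $K\to U$ has values $(1,1,z)$ with $z\neq0$, and again $U$ is a theorem. So (ii) holds.
\end{proof}

\subsection{Nonmonotonic and nontransitive validity}

Proposition~\ref{P:collapse} does not use monotonicity. So it applies to the cumulative relations of nonmonotonic logic \citep{klm}. These satisfy Cut for Theorems and Cautious Monotony: if $\Gamma\vdash A$ and $\Gamma\vdash B$, then $\Gamma,A\vdash B$.

\begin{cor}\label{C:nonmon}
Let $f=\mathsf{DF}$, in any language. A relation that respects the tables and satisfies Modus Ponens, Identity and Cut for Theorems has every formula as a theorem. If it also satisfies Cautious Monotony, it validates every inference with finitely many premises.
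\end{cor}

Without Cut for Theorems there are escapes. Following \citet{chemla}, call $\vdash$ \emph{truth-relational} if there is a relation $R$ between sets of values and values such that $\Gamma\vdash B$ iff $(v[\Gamma],v(B))\in R$ for every evaluation $v$.

\begin{fact}\label{F:relational}
For {\sf DF}, exactly $2^{12}$ of the $2^{24}$ relations $R$ yield Modus Ponens and Identity without Converse. All of them are nonmonotonic: they accept $\vdash p\to p$ and reject $q\vdash p\to p$. All of them also accept $p\to p\vdash p$.
\end{fact}

\begin{proof}
Identity holds iff $R$ contains $(\varnothing,1)$ and $(\varnothing,\half)$. Modus Ponens holds iff $R$ contains the nine pairs
\[
(\{1\},1),\quad(\{1,\half\},\half),\quad(\{1,0\},0),\quad(\{\half\},y),\quad(\{0,\half\},y)\qquad(y=1,\half,0).
\]
Converse holds iff $R$ contains $(\{1\},1)$, $(\{\half\},\half)$, $(\{\half\},0)$ and $(\{0\},\half)$. So $R$ must contain eleven pairs and omit $(\{0\},\half)$, and the other twelve pairs are free. The omitted pair is needed for $q\vdash p\to p$. The inference $p\to p\vdash p$ needs only $(\{1\},1)$, $(\{\half\},\half)$ and $(\{\half\},0)$.
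\end{proof}

If we do not ask for truth-relationality, Cut is the only thing that has to go. Let $\Gamma\vdash B$ hold when $\Gamma\models_{\sf DF/TT}B$, or when $\Gamma$ has members $A$ and $C$ with $C\equiv A\to B$. This relation is reflexive, monotonic and closed under substitution. It respects the tables and satisfies Modus Ponens and Identity. It rejects $p\to q\vdash q\to p$, since that inference is not {\sf TT}-valid, and since $p\to q$ and $(p\to q)\to(q\to p)$ differ at $p=1$, $q=0$.

The open question thus has a precise answer. Nonmonotonic schemes can escape the trilemma with de Finetti's table, but a nontrivial escape, monotonic or not, requires theorems to have consequences that are not theorems.

\section{Retaining Modus Ponens: When {\sf TT} Is Forced}\label{S:4}

In this section and the next, the language has negation. Except in Section~\ref{S:4.4}, $f$ is assumed viable. By Lemma~\ref{L:plus}, tautologies are theorems of every admissible logic, and we use this without comment.

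Let $\Hf:=(\neg(p^+))^+$, which has constant value $\half$. Let $A^-:=\neg((\neg A)^+)$, which has values $(\half,\half,0)$. Suppose that some connective returns a classical value when all its arguments are $\half$, as $\to$ does when $c=1$. Applying it to $\Hf$ and using negation, we get formulae with constant values $1$ and $0$. We write $\bot$ for a formula with constant value $0$, when there is one.

\subsection{An upper bound}

\begin{lem}\label{L:nonthm}
Let $\vdash$ be admissible.
\begin{itemize}
\item[(i)] If $\bot$ is a theorem, then $c=\half$ and $e=0$.
\item[(ii)] $p^-$ is not a theorem.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $e\neq0$, then $\bot\to p$ is a tautology. If $c=1$, then $p^+\to p$ has values $(1,1,0)$, so $\bot\to(p^+\to p)$ is a tautology. Either way $p$ would be a theorem.

(ii) Suppose that $p^-$ is a theorem. If $c=1$, substituting $\bot$ for $p$ contradicts (i). If $c=\half$, then $p^-\to p$ has values $(b,\half,\half)$. It is therefore a tautology, or equivalent to the theorem $(\neg p)^-$. So $p$ is a theorem, a contradiction.
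\end{proof}

\begin{prop}\label{P:upper}
An admissible logic never satisfies Converse. It is contained in $\mtt$, unless it has a theorem $\bot$.
\end{prop}

\begin{proof}
The formula $p^-\to(\neg p)^+$ has values $(c,c,\half)$, so it is a tautology. Converse would make $(\neg p)^+\to p^-$ a theorem, and hence $p^-$ too. This contradicts Lemma~\ref{L:nonthm}.

Now suppose that $\Gamma\vdash B$, and that $v$ gives $B$ the value $0$ and all of $\Gamma$ nonzero values. Assume first that every connective returns $\half$ when all its arguments are $\half$. Replace each atom $q$ by $(\neg p)^+$, $\Hf$ or $p^-$, according as $v(q)$ is $1$, $\half$ or $0$. Each formula $A$ becomes a formula with values $(\half,\half,v(A))$. So the premises become tautologies and the conclusion becomes equivalent to $p^-$, which is impossible. Hence all three constants are expressible. Replacing each atom $q$ by a formula with constant value $v(q)$ shows that $\bot$ is a theorem.
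\end{proof}

In $\Lc$ and in Cooper's language, $\bot$ exists only when $c=1$. So in those languages $\mtt$ is the greatest admissible logic for every viable table.

\subsection{What can be expressed}

Fix atoms $p_1,\dots,p_n$ and let $W=\{1,\half,0\}^n$ be the set of assignments to them. Call $X\subseteq W$ \emph{definable} if some formula $\chi_X$ in these atoms has value $1$ on $X$ and $\half$ elsewhere. For any $A$ in these atoms, the sets $\{A=1\}$ and $\{A=0\}$ are definable, by $A^+$ and $(\neg A)^+$.

\begin{lem}\label{L:sets}
Every subset of a definable set is definable. If $c=1$ or $e=0$, then $W\setminus\{(\half,\dots,\half)\}$ is definable.
\end{lem}

\begin{proof}
Let $X$ and $Y$ be definable. We have the following values:
\[
\begin{array}{l|cccc}
 & \chi_X\to\chi_Y & \chi_X\to\neg\chi_Y & \neg\chi_X\to\chi_Y & \neg\chi_X\to\neg\chi_Y\\ \hline
X\cap Y & 1&0&\half&\half\\
X\setminus Y & a&a&e&e\\
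Y\setminus X & b&0&b&0\\
\text{elsewhere} & c&c&c&c
\end{array}
\]
We claim that the definable sets are closed under difference. If $e\neq0$, the last column is $0$ exactly on $Y\setminus X$. If $e=0$, it is $0$ exactly on $X\triangle Y$, so they are closed under $\triangle$, and we distinguish four cases.
\begin{itemize}
\item[-] If $c=1$, the last column is $1$ exactly on $W\setminus(X\cup Y)$. This yields all Boolean operations.
\item[-] If $c=\half$ and $a=1$, the second column is $1$ exactly on $X\setminus Y$.
\item[-] If $c=\half$ and $b=1$, the third column is $1$ exactly on $Y\setminus X$.
\item[-] Otherwise the first column is $1$ exactly on $X\cap Y$, and $X\setminus Y=X\triangle(X\cap Y)$.
\end{itemize}
This proves the claim, and closure under intersection follows. So the definable subsets of a definable set $D$ form a finite Boolean algebra. It contains the sets $D\cap\{p_i=1\}$ and $D\cap\{p_i=0\}$, which separate the points of $D$. Hence it contains every subset of $D$.

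If $c=1$, then $W$ is definable, and so are all its subsets. If $e=0$, the definable sets are closed under union, since $X\cup Y=X\triangle(Y\setminus X)$. The union of all the sets $\{p_i=1\}$ and $\{p_i=0\}$ is $W\setminus\{(\half,\dots,\half)\}$.
\end{proof}

\begin{lem}\label{L:functions}
Suppose that some connective does not preserve compatibility. If $D$ is definable, then every function $g\colon W\to\{1,\half,0\}$ that has value $\half$ outside $D$ is expressed by a formula.
\end{lem}

\begin{proof}
Choose a connective $\kappa$ and coordinatewise compatible inputs $\bar x,\bar y$ with $\kappa(\bar x)=1$ and $\kappa(\bar y)=0$. Let $X=\{g=1\}$ and $Y=\{g=0\}$. For each $i$, consider the function with value $x_i$ on $X$, $y_i$ on $Y$, and $\half$ elsewhere. It does not take both classical values. So it is expressed by $\chi_Z$ or $\neg\chi_Z$ for some $Z\subseteq D$, by Lemma~\ref{L:sets}. Applying $\kappa$ to these formulae gives a formula $B$ with value $1$ on $X$, $0$ on $Y$, and $\kappa(\half,\dots,\half)$ elsewhere.

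If $\kappa(\half,\dots,\half)=\half$, we are done. Otherwise $B$ takes only classical values, and $W$ is definable. The same construction, applied to $X\cup Y$ and its complement, then gives a formula $C$ with value $1$ on $X\cup Y$ and $0$ elsewhere. The formula $C\to B$ expresses $g$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{P:unique}
If $f$ is viable and none of (W1)--(W3) holds, then $\mtt$ is the only admissible logic.
\end{prop}

\begin{proof}
Let $\vdash$ be admissible. It suffices to show that $\vdash$ contains $\mtt$. For then $\bot\vdash p$, so $\bot$ is not a theorem, and Proposition~\ref{P:upper} gives the reverse inclusion. The relation $\mtt$ is finitary, by compactness of the space of evaluations. So suppose that $A_1,\dots,A_m\mtt B$. We may assume $m\geq1$, since tautologies are theorems.

If $f$ is Jeffrey, a conditional has value $0$ exactly when its consequent does and its antecedent does not. So $A_1\to(\cdots\to(A_m\to B))$ is a tautology, and Modus Ponens finishes the proof.

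Suppose that $f$ is not Jeffrey. We know that $b\neq0$. Moreover, either $c=1$, or else $c=\half$, $a\neq0$ and $e=0$. Some connective fails to preserve compatibility:
\begin{itemize}
\item[-] if $c=1$, compare $f(\half,\half)=1$ with $f(1,0)=0$;
\item[-] if $a=1$, compare $f(1,\half)=1$ with $f(1,0)=0$;
\item[-] if $b=1$ and $e=0$, compare $f(\half,1)=1$ with $f(0,\half)=0$;
\item[-] otherwise $f=\mathsf{E}$, and (W3) fails by assumption.
\end{itemize}
By Lemmas~\ref{L:sets} and~\ref{L:functions}, every binary truth function $g$ with $g(\half,\half)=\half$ is expressible.

\emph{Step 1: if $A\mtt B$, then $A\vdash B$.} Suppose that $a\neq0$. Let $M$ have value $1$ when $(A,B)$ has values $(0,\half)$, and the value of $B$ otherwise. When $A$ is nonzero, so is $B$, and $A\to M$ has one of the nonzero values $1,a,b,c$. When $A$ is $0$, the value of $M$ is classical and $A\to M$ has value $\half$. So $A\to M$ is a tautology. So is $M\to B$, whose value is $a$ or a diagonal entry of $f$. Hence $A\vdash B$.

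Suppose that $a=0$, so that $c=1$. Let $M:=B^+\to B$, which has value $1$ when $B$ is nonzero and value $0$ otherwise. Then $A\to M$ takes only the values $1$, $b$ and $\half$, so $A\vdash M$. Since $B^+$ is a theorem, $A\vdash B$.

\emph{Step 2: combining premises.} Given $A$ and $A'$, let $C$ have value $0$ when $A'$ does, and the value of $A$ otherwise. Then $A'\mtt A\to C$. By Step 1 and Modus Ponens, $A,A'\vdash C$. Also, $C$ has value $0$ exactly when $A$ or $A'$ does. By iteration, $A_1,\dots,A_m\vdash C$ for some $C$ that has value $0$ exactly when some $A_i$ does. Then $C\mtt B$, and Step 1 gives $C\vdash B$.
\end{proof}

\subsection{The Deduction Theorem and negation}\label{S:4.4}

We can now extend Propositions~5.5 and~5.7 of \citet[Part I]{ers} to all completions and all logics.

\begin{thm}[Characterization]\label{T:char}
Let $f$ be any completion, in any language with negation. Let $\vdash$ be a nontrivial logic that respects the tables.
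\begin{enumerate}
\item $\vdash$ satisfies the Deduction Theorem ($\Gamma,A\vdash B$ iff $\Gamma\vdash A\to B$) if and only if $f$ is Jeffrey and $\vdash$ is $\mtt$.
\item $\vdash$ satisfies Modus Ponens, Identity and the commutation law $\neg(A\to B)\dashv\vdash A\to\neg B$ if and only if $f=\mathsf{CC}$ and $\vdash$ is $\models_{\sf CC/TT}$.
\end{enumerate}
\end{thm}

\begin{proof}
The ``if'' directions are read off the tables. Conversely, in both parts $\vdash$ is admissible, so $f$ is viable by Proposition~\ref{P:collapse}. By Proposition~\ref{P:unique}, it remains to identify $f$.

1. The Deduction Theorem gives $B\vdash A\to B$. So the following are theorems:
\[
(\neg p)^+\to\Hf,\qquad \Hf\to(\neg p)^+,\qquad p^-\to\Hf.
\]
Their values are $(c,c,a)$, $(c,c,b)$ and $(c,c,e)$. If one of $a,b,e$ were $0$, then $\Hf\to p^-$, which has values $(c,c,0)$, would be a theorem. So would $p^-$, contrary to Lemma~\ref{L:nonthm}. Hence $f$ is Jeffrey.

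2. The formula $\neg(\bot\to\neg p)$ has values $(\half,1-e,\half)$. If $\bot$ were a theorem, then $e=0$ by Lemma~\ref{L:nonthm}, and this formula would be a tautology. Commutation would make $\bot\to p$ a theorem, and hence $p$ too. So by Proposition~\ref{P:upper}, commutation is {\sf TT}-valid. That is, for all values $x,y$,
\[
f(x,y)=1\quad\text{iff}\quad f(x,1-y)=0.
\]
Taking $y=\half$ gives $a=c=e=\half$. Taking $(x,y)=(\half,1)$ gives $b=1$, since $d=0$. So $f=\mathsf{CC}$.
\end{proof}

\section{Retaining Modus Ponens: When {\sf TT} Is Not Forced}\label{S:5}

It remains to prove part 2 of Theorem~\ref{T:count}. The language is countable, so there are at most continuum many finitary logics. We construct that many.

\subsection{Matrices and characteristic inferences}\label{S:5.1}

Let $I$ be a finite set. A \emph{matrix on $I$} is a pair $\mathcal{M}=(S,T)$, where $S\subseteq\{1,\half,0\}^I$ is closed under the connectives, applied coordinatewise, and $T\subseteq S$. An inference is \emph{valid in $\mathcal M$} if every evaluation in $S$ that sends the premises into $T$ also sends the conclusion into $T$. This defines a logic that respects the tables. Call $\mathcal M$ \emph{good} if $T\neq S$, if $T$ contains every member of $S$ that has no zero entry, and if $s\in T$ and $s\to t\in T$ imply $t\in T$ for all $s,t\in S$. The logic of a good matrix is admissible.

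\begin{lem}\label{L:indep}
Suppose that there are good matrices $\mathcal M_n$ and finite inferences $R_n$, for $n\in\mathbb N$, such that $R_n$ is valid in $\mathcal M_m$ iff $m\neq n$. Then there are continuum many finitary admissible logics.
\end{lem}

\begin{proof}
For nonempty $X\subseteq\mathbb N$, let $\Gamma\vdash_X B$ hold when the inference to $B$ from some finite subset of $\Gamma$ is valid in every $\mathcal M_m$ with $m\in X$. This is a finitary admissible logic, and it validates $R_n$ iff $n\notin X$.
\end{proof}

Our inferences $R_n$ describe matrices, in the manner of the characteristic formulae of \citet{jankov}. Given $I$, take enough atoms to choose distinct assignments $w^i$, for $i\in I$, that use only the values $1$ and $\half$ and give $p_1$ the value $1$. Define $\pi\colon W\to I\cup\{*\}$ by $\pi(w^i)=i$ and $\pi(w)=*$ for all other $w$. Extend each tuple $t\in\{1,\half,0\}^I$ by $t_*=\half$, and let $\code{t}$ be a formula expressing $w\mapsto t_{\pi(w)}$.

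The set $\{p_1=1\}$ is definable. So by Lemma~\ref{L:sets}, $\code t$ exists whenever $t$ has no entry $1$. By Lemma~\ref{L:functions}, it exists for every $t$ if some connective does not preserve compatibility. We need two properties.
\begin{itemize}
\item[(C1)] There is an evaluation in $\{1,\half,0\}^I$ that sends all atoms into $\{1,\half\}^I$ and each $\code t$ to $t$. It uses $w^i$ at coordinate $i$.
\item[(C2)] For every evaluation in $\{1,\half,0\}^{I'}$ there is a map $\varphi\colon I'\to I\cup\{*\}$ such that each $\code t$ is sent to $t\circ\varphi$. Here $\varphi(i')$ is $\pi$ applied to the assignment at coordinate $i'$.
\end{itemize}

\subsection{Graphs: cases (W1) and (W2)}

\begin{prop}\label{P:graphs}
If $f$ is viable and (W1) or (W2) holds, there are continuum many finitary admissible logics.
\end{prop}

\begin{proof}
The conditional does not preserve compatibility, since $f(1,1)=1$ while $f(\half,1)=0$ or $f(1,\half)=0$. So every $\code t$ exists. Let $(\sigma,\tau)=(1,\half)$ under (W1), and $(\sigma,\tau)=(\half,1)$ otherwise. In both cases,
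\begin{equation}\label{eq:special}
\text{if } x\neq0 \text{ and } f(x,\sigma)\neq0,\text{ then } x=f(x,\sigma)=\sigma.
\end{equation}

Let $G$ be a finite graph on a nonempty vertex set $V$, without loops or isolated vertices. Let $I=V\cup\{j,k\}$, with $j$ and $k$ new. The matrix $\mathcal M_G$ has $S=\{1,\half,0\}^I$, and $T_G$ consists of the tuples $t$ such that:
\begin{itemize}
\item[(a)] $t_v\neq0$ for all $v\in V$;
\item[(b)] if $t$ has value $\sigma$ at both ends of some edge, then $t_j\neq0$;
\item[(c)] if $t$ has value $\sigma$ throughout $V\cup\{j\}$, then $t_k\neq0$.
\end{itemize}

\emph{$\mathcal M_G$ is good.} Only detachment needs checking. Let $s$ and $u=s\to t$ be in $T_G$. At any coordinate $i$ where $s_i$ and $u_i$ are nonzero, $t_i$ is nonzero because $d=0$, and $t_i=\sigma$ implies $s_i=u_i=\sigma$ by \eqref{eq:special}. This applies to every $i\in V$, so $t$ satisfies (a). If $t$ is $\sigma$ on an edge, so are $s$ and $u$. Then $s_j$ and $u_j$ are nonzero, so it applies to $i=j$, and $t$ satisfies (b). If $t$ is $\sigma$ throughout $V\cup\{j\}$, it is $\sigma$ on an edge. By the previous two steps, $s$ and $u$ are $\sigma$ throughout $V\cup\{j\}$. So it applies to $i=k$, and $t$ satisfies (c).

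Let $z$ have value $\sigma$ on $V\cup\{j\}$ and $0$ at $k$. Let $R_G$ be the inference from $\{\code t:t\in T_G\}$ to $\code z$. Since $z\notin T_G$, it fails in $\mathcal M_G$, by (C1).

\emph{If $R_G$ fails in $\mathcal M_{G'}$, there is a graph homomorphism from $G'$ to $G$.} By (C2), there is a map $\varphi\colon V'\cup\{j',k'\}\to I\cup\{*\}$ with $t\circ\varphi\in T_{G'}$ for all $t\in T_G$, and $z\circ\varphi\notin T_{G'}$. The tuple with $\tau$ on $V$ and $0$ at $j$ and $k$ is in $T_G$. So $\varphi[V']\subseteq V\cup\{*\}$, by (a).

Let $y$ result from $z$ by changing the entry at $j$ to $\tau$. Then $y\in T_G$, so $y\circ\varphi\in T_{G'}$. The tuples $y\circ\varphi$ and $z\circ\varphi$ agree on $V'$ and have the same zeros. So $z\circ\varphi$ satisfies (a) and (b), and must violate (c). In particular it is $\sigma$ throughout $V'$. Since $y\circ\varphi$ satisfies (c), the two tuples differ at $j'$. Hence $\varphi(j')=j$.

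Now let $\{u',v'\}$ be an edge of $G'$. Let $t$ have value $\sigma$ on $\{\varphi(u'),\varphi(v')\}\cap V$, value $0$ at $j$, and value $\tau$ elsewhere on $I$. Then $t\circ\varphi$ agrees with $z\circ\varphi$ at $u'$ and $v'$, so it is $\sigma$ there. It is $0$ at $j'$, so it is not in $T_{G'}$. Hence $t\notin T_G$. This is possible only if $\{\varphi(u'),\varphi(v')\}$ is an edge of $G$. As $G'$ has no isolated vertices, $\varphi$ restricts to a homomorphism.

\emph{Choice of graphs.} \citet{erdos} proved that for every $N$ there is a finite graph with chromatic number greater than $N$ and no cycle of length at most $N$. Choose such graphs $G_0,G_1,\dots$ without isolated vertices, where the $N$ used for $G_n$ is at least $2$ and at least the number of vertices of each earlier graph. Let $m<n$. There is no homomorphism from $G_n$ to $G_m$, since $G_n$ has the larger chromatic number. There is none from $G_m$ to $G_n$, since its image would be a forest, and $G_m$ would then be $2$-colourable. So Lemma~\ref{L:indep} applies.
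\end{proof}

\subsection{Parity: case (W3)}

The table {\sf E} has a different source of freedom. For $y\in\{\half,0\}$, the value $f(x,y)$ is $0$ just when exactly one of $x$ and $y$ is $0$. So Modus Ponens can act as addition over the two-element field $\Ft$. We use the following analogue of Erd\H{o}s's theorem.

\begin{lem}\label{L:vectors}
For every $N\geq3$ there are $r$ and $P\subseteq\Ft^r$, with $|P|>r$, such that:
\begin{itemize}
\item[(i)] every subset of $P$ with at most $N$ elements is linearly independent;
\item[(ii)] $\lambda[P]=\lambda[\Ft^r]$ for every linear map $\lambda$ from $\Ft^r$ to a space of dimension at most $N$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $r^2$ vectors independently and uniformly at random. The probability that some nonempty subfamily of at most $N$ of them sums to zero is at most $r^{2N}2^{-r}$. If none does, the vectors are distinct and (i) holds. For (ii) it suffices to consider the $2^{rN}$ linear maps into $\Ft^N$. A random vector is sent to a given point of the image with probability at least $2^{-N}$. So (ii) fails with probability at most $2^{rN+N}(1-2^{-N})^{r^2}$. Both bounds tend to $0$ as $r$ grows.
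\end{proof}

\begin{prop}\label{P:codes}
If (W3) holds, there are continuum many finitary admissible logics.
\end{prop}

\begin{proof}
Let $N_0=3$. Take $P_n\subseteq\Ft^{r_n}$ from Lemma~\ref{L:vectors} for $N=N_n$, and put $N_{n+1}=N_n+|P_n|$. Let $C_n$ be the space of restrictions to $P_n$ of linear functionals on $\Ft^{r_n}$. Since $|P_n|>r_n$, we can fix a function $g_n\colon P_n\to\Ft$ outside $C_n$. For $u\colon P_n\to\Ft$, let $t^u$ be the tuple with value $0$ where $u$ is $1$, and value $\half$ elsewhere.

The matrix $\mathcal M_n=(S_n,T_n)$ has index set $P_n$. The set $S_n$ consists of the tuples that do not contain both $1$ and $0$. It is closed under the connectives, because they preserve compatibility. For $t\in S_n$, let $Z(t)\colon P_n\to\Ft$ be the indicator function of the zeros of $t$. Let $T_n=\{t\in S_n:Z(t)\in C_n\}$.

\emph{$\mathcal M_n$ is good.} Tuples without zeros are in $T_n$, and $t^{g_n}$ is not. Suppose that $s$ and $s\to t$ are in $T_n$, and that $t\in S_n$ has a zero. Then all entries of $t$ are $\half$ or $0$. So $Z(t)=Z(s)+Z(s\to t)\in C_n$.

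Let $R_n$ be the inference from $\{\code{t^u}:u\in C_n\}$ to $\code{t^{g_n}}$. It fails in $\mathcal M_n$, by (C1).

\emph{$R_n$ is valid in $\mathcal M_m$ for $m\neq n$.} The zero vector is not in $P_n$. Identify it with $*$, and put $g_n(0)=0$. Take an evaluation that sends the premises into $T_m$, and let $\varphi\colon P_m\to P_n\cup\{0\}$ be given by (C2). Then $\ell\circ\varphi\in C_m$ for every linear functional $\ell$ on $\Ft^{r_n}$. Applying this to the coordinate functionals, we see that $\varphi$ is the restriction of a linear map $\lambda\colon\Ft^{r_m}\to\Ft^{r_n}$.

We claim that the nonzero members of $\varphi[P_m]$ are linearly independent. If $m<n$, there are at most $|P_m|\leq N_n$ of them, and (i) applies. If $m>n$, then $r_n\leq N_m$. By (ii), $\varphi[P_m]$ is then the image of $\lambda$, and so is a subspace contained in $P_n\cup\{0\}$. By (i), $P_n$ contains no triple $x,y,x+y$. So this subspace has at most one nonzero member.

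By the claim, some linear functional $\ell$ agrees with $g_n$ on $\varphi[P_m]$. Hence $g_n\circ\varphi=\ell\circ\varphi\in C_m$, and the conclusion is sent into $T_m$. So Lemma~\ref{L:indep} applies.
\end{proof}

Propositions~\ref{P:collapse}, \ref{P:upper}, \ref{P:unique}, \ref{P:graphs} and~\ref{P:codes} together prove Theorem~\ref{T:count}.

\section{Comparisons and Limits}\label{S:6}

The condition $d=0$ goes back to \citet{jeffrey}, who derived it from Modus Ponens with $1$ and $\half$ designated; see \citet[Part I, \S5.1]{ers}. Theorem~\ref{T:count} shows that, given negation and Identity, it is necessary however validity is defined.

The substitution argument in Proposition~\ref{P:upper} is of a kind familiar from maximality proofs for paraconsistent logics \citep{arieli}. Likewise, \citet{greati} observe that Cooper's original system has no nontrivial extension closed under substitution. Such results concern logics that extend a given one. Our classification also covers logics that are weaker than {\sf TT} or incomparable with it.

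Section~\ref{S:5} draws on two earlier ideas. \citet{prenosil} uses finite graphs to obtain continuum many extensions of Belnap--Dunn logic. \citet{alekseev} construct continuum many partial clones over the linear Boolean functions; see also \citet{schoelzel}. The independence argument in Proposition~\ref{P:codes} is a probabilistic variant of the latter result.

The hypotheses deserve three comments. First, uniqueness needs closure under substitution. If evaluations are required to be classical on atoms, as in \citet{cooper}, the {\sf CC} table still yields the Deduction Theorem and commutation. But the resulting relation validates $p,\neg p\vdash q$ for atoms, which {\sf CC/TT} does not.

Second, Theorem~\ref{T:trilemma} holds in every language, whereas Theorems~\ref{T:count} and~\ref{T:char} assume negation. We have not counted the admissible logics in negation-free languages. Part 1 of Theorem~\ref{T:char} does fail there, since case (ii) of Theorem~\ref{T:trilemma} yields the Deduction Theorem for tables that are not Jeffrey.

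Third, the additional logics of Section~\ref{S:5} come at a price. In $\Lc$, every admissible logic other than $\mtt$ gives up Conjunction Introduction or Conjunction Elimination. To see this, suppose that $A_1,\dots,A_m\mtt B$, and let $C=A_1\wedge\dots\wedge A_m\wedge\Hf$. Then $C\equiv C\wedge B$, so the two rules give $A_1,\dots,A_m\vdash B$, and Proposition~\ref{P:upper} gives equality with $\mtt$. What distinguishes the 29 tables of Proposition~\ref{P:unique} is that the conjunction rules need not be postulated: they follow from Modus Ponens and Identity.

\section{Summary and Perspectives}

The validity trilemma does not depend on the choice of five schemes. De Finetti's table is incompatible with Modus Ponens and Identity under every nontrivial notion of validity that respects the tables and satisfies Cut for Theorems. In the presence of negation, the same is true of 188 other completions. Each of the remaining 54 either forces {\sf TT} or admits continuum many logics, and Theorem~\ref{T:count} says which.

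Among de Finettian tables, those that determine a unique logic are exactly the Jeffrey conditionals. Commutation with negation then leaves one table and one logic, {\sf CC/TT}. For a defender of de Finetti's own table, the options are to give up Modus Ponens, to give up Identity, or to give up Cut for Theorems. Fact~\ref{F:relational} lists the truth-relational ways of taking the last option without Converse. Whether there is a well-motivated way that is not truth-relational remains to be explored.

\begin{thebibliography}{99}

\bibitem[Alekseev and Voronenko(1994)]{alekseev}
Alekseev, V.~B. and A.~A. Voronenko (1994). On some closed classes in partial two-valued logic (in Russian). \emph{Diskretnaya Matematika} 6(4), 58--79.

\bibitem[Arieli et~al.(2011)]{arieli}
Arieli, O., A. Avron, and A. Zamansky (2011). Maximal and premaximal paraconsistency in the framework of three-valued semantics. \emph{Studia Logica} 97, 31--60.

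\bibitem[Cantwell(2008)]{cantwell}
Cantwell, J. (2008). The logic of conditional negation. \emph{Notre Dame Journal of Formal Logic} 49, 245--260.

\bibitem[Chemla and \'Egr\'e(2021)]{chemla}
Chemla, E. and P. \'Egr\'e (2021). From many-valued consequence to many-valued connectives. \emph{Synthese} 198. arXiv:1809.01066.

\bibitem[Cooper(1968)]{cooper}
Cooper, W.~S. (1968). The propositional logic of ordinary discourse. \emph{Inquiry} 11, 295--320.

\bibitem[de~Finetti(1936)]{definetti}
de Finetti, B. (1936). La logique de la probabilit\'e. In \emph{Actes du Congr\`es International de Philosophie Scientifique}. Paris: Hermann.

\bibitem[\'Egr\'e et~al.(2019)]{ers}
\'Egr\'e, P., L. Rossi, and J. Sprenger (2019). De Finettian logics of indicative conditionals. arXiv:1901.10266. Published in two parts in \emph{Journal of Philosophical Logic} 50 (2021). We cite the numbering of the preprint.

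\bibitem[\'Egr\'e et~al.(2022)]{ers-certain}
\'Egr\'e, P., L. Rossi, and J. Sprenger (2022). Certain and uncertain inference with indicative conditionals. arXiv:2207.08276.

\bibitem[Erd\H{o}s(1959)]{erdos}
Erd\H{o}s, P. (1959). Graph theory and probability. \emph{Canadian Journal of Mathematics} 11, 34--38.

\bibitem[Farrell(1979)]{farrell}
Farrell, R.~J. (1979). Material implication, confirmation, and counterfactuals. \emph{Notre Dame Journal of Formal Logic} 20, 383--394.

\bibitem[Greati et~al.(2024)]{greati}
Greati, V., S. Marcelino, and U. Rivieccio (2024). Axiomatizing the logic of ordinary discourse. arXiv:2405.03543.

\bibitem[Jankov(1968)]{jankov}
Jankov, V.~A. (1968). The construction of a sequence of strongly independent superintuitionistic propositional calculi. \emph{Soviet Mathematics Doklady} 9, 806--807.

\bibitem[Jeffrey(1963)]{jeffrey}
Jeffrey, R.~C. (1963). On indeterminate conditionals. \emph{Philosophical Studies} 14, 37--43.

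\bibitem[Kraus et~al.(1990)]{klm}
Kraus, S., D. Lehmann, and M. Magidor (1990). Nonmonotonic reasoning, preferential models and cumulative logics. \emph{Artificial Intelligence} 44, 167--207.

\bibitem[P\v{r}enosil(2021)]{prenosil}
P\v{r}enosil, A. (2021). The lattice of super-Belnap logics. arXiv:2111.09818.

\bibitem[Reichenbach(1944)]{reichenbach}
Reichenbach, H. (1944). \emph{Philosophic Foundations of Quantum Mechanics}. Berkeley: University of California Press.

\bibitem[Rivieccio(2025)]{rivieccio}
Rivieccio, U. (2025). The algebra of indicative conditionals. Conference abstract, \emph{Logic, Algebra and Truth Degrees 2025}.

\bibitem[Sch\"olzel(2014)]{schoelzel}
Sch\"olzel, K. (2014). Dichotomy on intervals of strong partial Boolean clones. arXiv:1401.5665.

\end{thebibliography}

\end{document}
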